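# A classification of genealogies under logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrett and Nava Trejo identified the limiting genealogy of the logistic branching process for three families of offspring laws. We treat all offspring laws. For a population started at its carrying capacity, the genealogy has a non-degenerate scaling limit if and only if the offspring law is in the domain of attraction of a stable law, of index $\alpha\in(0,2]$. Convergence for samples of size three already forces this. For $\alpha\in[1,2]$ the limit is the Beta$(2-\alpha,\alpha)$-coalescent, and convergence holds in total variation. For $\alpha<1$ the population size keeps fluctuating and the limit is not a $\Lambda$-coalescent. At equilibrium it is a reweighted Beta-coalescent, run on a clock determined by its own frequency of singletons.

## 1. Introduction

### 1.1 The model

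Fix $b,c>0$, $d\ge0$ and a random variable $\xi\in\{1,2,\dots\}$, with $p_\ell=\mathbb P(\xi=\ell)$. Our only standing assumption is
$$d<b\,\mathbb E\xi\le\infty .$$
Each individual gives birth at rate $b$ to a litter distributed as $\xi$, and dies at rate $d+cN/K$, where $N$ is the current population size. We set $N=\infty$ after explosion. The parameter $K$ tends to infinity through the reals.

Given a time unit $t_K$ and $T>0$, sample $k$ individuals uniformly without replacement at time $t_KT$. For $t\in[0,T]$, let $\Pi^{K,k}_T(t)$ be the partition of $[k]=\{1,\dots,k\}$ that groups them by their ancestor at time $t_K(T-t)$. We take the càdlàg version. This process is defined when $k\le N(t_KT)<\infty$. Every convergence statement below includes the assertion that this event has probability tending to one. Convergence in law refers to the Skorokhod $J_1$ topology on $[0,T]$.

In the $\Lambda$-coalescent [P], any given $j$ out of $k$ blocks merge at rate
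$$\lambda_{k,j}(\Lambda)=\int_{[0,1]} u^{j-2}(1-u)^{k-j}\Lambda(du).$$
Let $B_\alpha$ be the Beta$(2-\alpha,\alpha)$ distribution for $0<\alpha<2$, and let $B_2=\delta_0$. Thus $B_2$ gives Kingman's coalescent and $B_1$ gives the Bolthausen–Sznitman coalescent.

### 1.2 Previous results

Garrett and Nava Trejo [GN], building on Forien's forward-in-time analysis [Fo], proved convergence in law of the genealogy in three cases:

- to Kingman's coalescent, if $\mathbb E\xi^{2+\delta}<\infty$ for some $\delta>0$;
- to the $B_\alpha$-coalescent, if $p_\ell\sim p\,\ell^{-1-\alpha}$ with $1<\alpha<2$;
- to the Bolthausen–Sznitman coalescent, if $p_\ell\sim p\,\ell^{-2}$.

André, Foutel-Rodier and Schertzer [AFS] obtained the Kingman limit under a finite second moment. They also allow more general density dependence, which we do not consider. To my knowledge these are the best previous results for this model. They give no necessary condition and do not treat $\alpha<1$.

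For populations of fixed size, general convergence criteria are due to Möhle and Sagitov [MS], and heavy tails are treated in [S, HM]. The link between stable branching and time-changed Beta-coalescents is due to Birkner et al. [B+]. Harris, Johnston and Pardo [HJP] recently found a time-changed Beta-coalescent with $\alpha<1$ in the continuum limit of a Galton–Watson tree near explosion. Their model has no competition, and they do not prove convergence of the discrete genealogies.

### 1.3 New results

One normalisation works for every offspring law. For $x>0$ put
$$U_x=\frac{\xi}{x+\xi},\qquad \mu(x)=x\,\mathbb EU_x,\qquad G(x)=\mathbb E\frac{\xi(\xi+1)}{(x+\xi)^2}.$$
Then $\mu(x)\uparrow\mathbb E\xi$. The function $\phi(x)=(b\mu(x)-d)/x$ tends to $0$, and $x^2\phi'(x)=d-b\,\mathbb E[\xi x^2/(x+\xi)^2]$. So $\phi$ is eventually positive and strictly decreasing. For large $K$, define the **carrying capacity** $a_K$ as the largest root of
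$$b\mu(a)=d+ca/K, \tag{1}$$
and define the time scale
$$r_K=\frac1{b\,a_K\,G(a_K)} .$$
The map $K\mapsto a_K$ increases continuously to infinity.

For $\alpha\in(0,2]$, write $\xi\in\mathrm{DA}(\alpha)$ if $x\mapsto\mathbb E[\xi^2;\xi\le x]$ is regularly varying with index $2-\alpha$. This is the classical criterion for the domain of attraction of an $\alpha$-stable law [Fe, XVII.5], with constants included in $\mathrm{DA}(2)$.

Say that $k$-samples have a **non-degenerate limit** in the time unit $t_K$ if the following hold:

- $\Pi^{K,k}_T$ converges in law for every $T>0$;
- the limiting probability $\chi_2(T)$ that $1$ and $2$ lie in the same block of $\Pi_T^{K,k}(T)$ satisfies $\chi_2(0+)=0$ and $\chi_2\not\equiv0$.

No Markov property is required of the limit.

**Theorem 1 (classification).** *Let $N(0)$ be deterministic with $N(0)/a_K\to1$. The following are equivalent.*

*(a) Samples of size $3$ have a non-degenerate limit in some time unit $t_K$.*

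*(b) Samples of every size $k\ge2$ have a non-degenerate limit in the time unit $r_K$.*

*(c) $\xi\in\mathrm{DA}(\alpha)$ for some $\alpha\in(0,2]$.*

*In (a), the ratio $t_K/r_K$ necessarily converges to a limit in $(0,\infty)$.*

To describe the limit when $\alpha<1$, set
$$\beta_*=\frac1{1-\alpha},\qquad \pi(dy)=\frac{y^{-1-\alpha}\,dy}{\Gamma(\alpha)\Gamma(2-\alpha)} .$$
Let $Z$ be the Markov process on $(0,\infty)$, constructed in Section 5, with generator
$$-\beta_*z^2f'(z)+z\int_0^\infty\big(f(z+y)-f(z)\big)\pi(dy).$$
It is a continuous-state logistic branching process in the sense of Lambert [L]. Define $\Pi_T^{Z,k}$ by starting from singletons and reading the jumps of $Z$ backwards from time $T$. At a jump at time $t$, each block takes part independently with probability $u_t=\Delta Z_t/Z_t$, and the participating blocks merge.

**Theorem 2 (the limits).** *Let $\xi\in\mathrm{DA}(\alpha)$, $t_K=r_K$, $k\ge2$ and $T>0$.*

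*(i) Suppose $1\le\alpha\le2$ and $N(0)/a_K$ is tight in $(0,\infty)$. Then $\Pi^{K,k}_T$ converges in total variation to the $B_\alpha$-coalescent on $[0,T]$.*

*(ii) Suppose $0<\alpha<1$ and $N(0)/a_K$ converges in law to $Z_0\in(0,\infty)$. Then $\Pi^{K,k}_T$ converges in law to $\Pi^{Z,k}_T$. For all large $k$, this limit is not a time-homogeneous Markov chain.*

Thus, for a population started at carrying capacity, a nontrivial $\Lambda$-coalescent arises exactly when $\xi\in\mathrm{DA}(\alpha)$ with $1\le\alpha\le2$. The remaining limits have an explicit form at equilibrium.

**Theorem 3 (equilibrium for $\alpha<1$).** *Let $0<\alpha<1$. Let $\widehat\Pi$ be the $B_\alpha$-coalescent on $\mathbb N$, and let $\Phi_s$ be its frequency of singletons at time $s$. Put*
$$W_s=\frac{\alpha}{1-\alpha}\int_s^\infty\Big(\frac{\Phi_v}{\Phi_s}\Big)^{\alpha}dv,\qquad \Theta_s=\int_0^sW_v^{(1-\alpha)/\alpha}dv .$$
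*Let $\mathbb P^*$ be the probability with density proportional to $W_0^{(1-\alpha)/\alpha}$. Then the $\mathbb P^*$-law of $W_0^{-1/\alpha}$ is invariant for $Z$. If $Z_0$ has this law, then $\Pi^{Z,k}_T$ has the $\mathbb P^*$-law of $(\widehat\Pi(\Theta^{-1}(t)))_{t\le T}$ restricted to $[k]$.*

The table gives examples, computed from (1) and (5) below. Here $n_*=(b\mathbb E\xi-d)/c$.

| Offspring law | $a_K$ | $r_K$ | Limit |
|---|---|---|---|
| $\mathbb E\xi^2<\infty$ | $\sim n_*K$ | $\sim n_*K/(b\,\mathbb E[\xi(\xi+1)])$ | $B_2$ |
| $p_\ell\sim p\ell^{-3}$ | $\sim n_*K$ | $\sim n_*K/(bp\log K)$ | $B_2$ |
| $p_\ell\sim p\ell^{-1-\alpha}$, $1<\alpha<2$ | $\sim n_*K$ | $\sim (n_*K)^{\alpha-1}/(bp\,\Gamma(\alpha)\Gamma(2-\alpha))$ | $B_\alpha$ |
| $p_\ell\sim p(\ell\log\ell)^{-2}$ | $\sim n_*K$ | $\sim(\log K)^2/(bp)$ | $B_1$ |
| $p_\ell\sim p\ell^{-2}$ | $\sim (bp/c)K\log K$ | $\to1/(bp)$ | $B_1$ |
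| $p_\ell\sim p\ell^{-1-\alpha}$, $0<\alpha<1$ | $\asymp K^{1/\alpha}$ | $\asymp K^{1-1/\alpha}$ | $\Pi^Z$ |

Rows 1, 3 and 5 contain the main theorem of [GN], now in total variation. The other rows are new. In the opposite direction, the law $\mathbb P(\xi=2^i)\propto2^{-3i/2}$ has finite mean, yet by Theorem 1 its genealogy has no non-degenerate limit in any time unit.

Two facts drive the proofs. The first is an estimate on the population size that holds for every offspring law (Lemma 5). The second is that, near carrying capacity, three lineages experience a merger $1-aG'(a)/G(a)$ times as fast as two lineages. Convergence for three lineages therefore forces $G$ to vary regularly.

## 2. Merger rates

Write $a=a_K$ and $r=r_K$, and take $K$ large, so that $a\ge1$. Set
$$X_t=N(rt)/a,\qquad \beta=\beta_K=rca/K .$$
From now on time is measured in units of $r$. The chain $X$ jumps
$$x\to x+\frac\ell a\ \text{ at rate }\ \frac{x\,p_\ell}{G(a)},\qquad x\to x-\frac1a\ \text{ at rate }\ ax(rd+\beta x). \tag{2}$$
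Denote its generator by $\mathcal L$. By (1),
$$rd+\beta=\frac{\mu(a)}{aG(a)} . \tag{3}$$

### 2.1 Marks

We use the device behind the modified lookdown construction of Donnelly and Kurtz [DK], as [GN] do. To each birth $n\to n+\ell$, attach an independent uniform $(\ell+1)$-subset $J$ of $[n+\ell]$.

**Lemma 1.** *Given the path of $N$, the genealogy has the law of the following process. Read the births backwards from the sampling time. At each birth, number the current blocks by their least elements and merge those whose numbers lie in $J$.*

*Proof.* Given $N$, parents and dying individuals are chosen uniformly and independently. Relabel the living individuals by a fresh uniform permutation after every jump. The ancestor maps $[N(t)]\to[N(t-)]$ at different jumps are then independent. At a death the map is injective. At a birth its only nontrivial fibre is a uniform $(\ell+1)$-subset. Whatever the labels of the $i$ current ancestors, the set of those in this fibre therefore has the law of $J\cap[i]$. ∎

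Call a birth a **$k$-event** if $|J\cap[k]|\ge2$. For $I\subset[k]$ with $|I|\ge2$, let $\mathcal N_I$ be the point process of births with $J\cap[k]=I$. By Lemma 1, the genealogy is a fixed function of $(\mathcal N_I)$. Applied to independent Poisson processes of rates $\lambda_{k,|I|}(\Lambda)$, the same function gives the $\Lambda$-coalescent; this is its Poisson construction [P].

When $ax\ge k$, the intensity of $\mathcal N_I$ in state $x$ is $R_{k,|I|}(x)$, where, with falling factorials,
$$R_{k,j}(x)=\frac{x\,\mathbb E\,q_{k,j}(ax,\xi)}{G(a)},\qquad q_{k,j}(n,\ell)=\frac{(\ell+1)_j\,(n-1)_{k-j}}{(n+\ell)_k}.$$
Put $w(n,\ell)=\ell(\ell+1)/(n+\ell)^2$, and define probability measures on $[0,1]$ by
$$\Lambda_x(\cdot)=\frac{\mathbb E[w(x,\xi);\,U_x\in\cdot\,]}{G(x)}.$$

**Lemma 2.** *For $\delta\in(0,1)$ and $2\le j\le k$ there is $C$ such that, for large $K$ and all states $x\ge\delta$,*
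$$|R_{k,j}(x)-\lambda_{k,j}(\Lambda_a)|\le C\,(|x-1|+1/a).$$

*Proof.* Let $u=\ell/(n+\ell)$ and $h(n,\ell)=w(n,\ell)u^{j-2}(1-u)^{k-j}$. We have
$$\frac{q_{k,j}(n,\ell)}{w(n,\ell)}=\frac{n+\ell}{n+\ell-1}\cdot\frac{(\ell-1)_{j-2}(n-1)_{k-j}}{(n+\ell-2)_{k-2}} .$$
The last fraction is a product of $j-2$ factors $u+O(1/n)$ and $k-j$ factors $1-u+O(1/n)$, uniformly in $\ell$. So $|q_{k,j}-h|\le Cw/n$.

Since $h=\ell^{j-1}(\ell+1)n^{k-j}(n+\ell)^{-k}$, we have $|\partial_n(nh)|\le kh\le kw$. Also $w(n,\ell)\le\delta^{-2}w(a,\ell)$ for $n\ge\delta a$. Hence
$$|n\,q_{k,j}(n,\ell)-a\,h(a,\ell)|\le C\,w(a,\ell)\,(1+|n-a|).$$
Put $n=ax$ and $\ell=\xi$, take expectations, and divide by $aG(a)$. ∎

The next lemma is a standard compensator bound; compare [Br].

**Lemma 3.** *Let $(\mathcal N_I)$ be finitely many simple point processes without common points, with predictable intensities $\rho_I$ up to a stopping time $\tau$. They can be coupled with independent Poisson processes of given rates $\lambda_I$ so that the probability of any difference on $[0,T\wedge\tau]$ is at most*
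$$\mathbb E\int_0^{T\wedge\tau}\sum_I|\rho_I(t)-\lambda_I|\,dt .$$

*Proof.* Up to $\tau$, keep each point of $\mathcal N_I$ with probability $1\wedge(\lambda_I/\rho_I)$, and add new points at rate $(\lambda_I-\rho_I)^+$. After $\tau$, use fresh Poisson processes. The resulting processes have constant intensities $\lambda_I$ and no common points, so they are independent Poisson processes by Watanabe's theorem. The displayed quantity is the expected number of deleted or added points. ∎

### 2.2 Regular variation

Differentiating under the expectation gives
$$-\frac{xG'(x)}{G(x)}=2\int(1-u)\,\Lambda_x(du). \tag{4}$$

**Lemma 4.** *(i) For $\alpha\in(0,2]$, the function $G$ is regularly varying with index $-\alpha$ if and only if $\xi\in\mathrm{DA}(\alpha)$. In that case $\Lambda_x\to B_\alpha$ weakly as $x\to\infty$.*

*(ii) If $\xi\in\mathrm{DA}(\alpha)$ with $\alpha\in[1,2]$, then $\beta\to\infty$.*

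*(iii) If $G$ is regularly varying with index $-\alpha$, where $\alpha\in[0,1)$, then*
$$\mathbb EU_x^2\sim G(x),\qquad \mathbb EU_x\sim \frac{G(x)}{1-\alpha},\qquad r\to0,\qquad \beta\to\frac1{1-\alpha}.$$

*Proof.* (i) Let $V(x)=\mathbb E[\xi(\xi+1);\xi\le x]$. It is asymptotic to a positive constant times $\mathbb E[\xi^2;\xi\le x]$, and the constant is $1$ if $\mathbb E\xi^2=\infty$.

Karamata's theorem for Stieltjes transforms [BGT, Theorem 1.7.4] states that, for $0<\sigma\le\rho$ and $L$ slowly varying,
$$V(x)\sim x^{\rho-\sigma}L(x)\iff\int\frac{dV(y)}{(x+y)^\rho}\sim\frac{\Gamma(\sigma)\Gamma(\rho-\sigma+1)}{\Gamma(\rho)}\,x^{-\sigma}L(x).$$
Taking $(\rho,\sigma)=(2,\alpha)$ proves the equivalence and gives
$$G(x)\sim\Gamma(\alpha)\Gamma(3-\alpha)\,V(x)/x^2. \tag{5}$$
Taking $(\rho,\sigma)=(2+i,\alpha+i)$ gives
$$\int(1-u)^i\Lambda_x(du)=\frac{x^i}{G(x)}\int\frac{dV(y)}{(x+y)^{2+i}}\longrightarrow\frac{\Gamma(\alpha+i)}{\Gamma(\alpha)\Gamma(2+i)} .$$
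These are the corresponding moments of $B_\alpha$.

(ii) By (1),
$$\beta=\frac{\mathbb EU_a}{G(a)}\Big(1-\frac d{b\mu(a)}\Big),$$
and the bracket has a positive limit. Since $\xi+1\le2\xi$, we have $2\,\mathbb EU_a/G(a)\ge\int u^{-1}\Lambda_a(du)$. This tends to infinity by (i), because $\int u^{-1}B_\alpha(du)=\infty$ for $\alpha\ge1$.

(iii) We have $0\le G(x)-\mathbb EU_x^2\le1/x=o(G(x))$, and $\mu'(x)=\mathbb EU_x^2$. Karamata's integration theorem gives $\mu(x)\sim xG(x)/(1-\alpha)\to\infty$. So $r\to0$, and (3) gives the limit of $\beta$. ∎

## 3. An estimate valid for every offspring law

Fix $\delta\in(0,1/4]$ and $M\ge1$, and let $X_0=x_0\in[3\delta,1/\delta]$. Let $\tau_-$ be the first time that $X\le\delta$. Let $\tau_+$ be the time of the first litter larger than $Ma$, and put $\tau=\tau_-\wedge\tau_+$. There is no explosion before $\tau_+$. Set
$$Q(t)=\mathbb E\int_0^{t\wedge\tau}(X_s-1)^2ds,\qquad D(t)=\mathbb E\int_0^{t\wedge\tau}|X_s-1|\,ds\le\sqrt{tQ(t)} .$$

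**Lemma 5.** *There is $C=C(\delta,M)$ such that, for large $K$ and all $t\geq 0$,*
$$Q(t)\le\Big[\big(1+(x_0-1)^2\big)e^{Ct}-1\Big]\min\Big(t,\frac1{2\delta\beta}\Big), \tag{6}$$
$$\mathbb P(\tau_-\le t\wedge\tau_+)\le C\,D(t), \tag{7}$$
$$\mathbb P(\tau_+\le t\wedge\tau_-)\le4\,\Lambda_a\big([\tfrac M{M+1},1]\big)\,\big(t+D(t)\big). \tag{8}$$

*Proof.* Let $\widetilde X$ be the chain in which litters larger than $Ma$ are suppressed, and let $\widetilde{\mathcal L}$ be its generator. It agrees with $X$ before $\tau_+$ and has finite moments of all orders. By (2) and (3), its drift is
$$\mathsf m(x)=\beta x(1-x)+e_Kx,\qquad e_K=\frac{\mathbb E[\xi;\xi\le Ma]-\mu(a)}{aG(a)} .$$
For $\ell\le Ma$ we have $0\le\ell-\frac{a\ell}{a+\ell}\le(M+1)\,a\,w(a,\ell)$. For $\ell>Ma$ we have $\frac{a\ell}{a+\ell}\le2a\,w(a,\ell)$. Hence $|e_K|\le M+1$.

The sum of the squared jump sizes, weighted by their rates, is
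$$\mathsf v(x)=\frac{x\,\mathbb E[\xi^2;\xi\le Ma]}{a^2G(a)}+\frac{x(rd+\beta x)}a\le(M+1)^2x+x+x^2 .$$
Here we used $rd+\beta\le a$, which follows from (3) and $\frac{a\ell}{a+\ell}\le a^2w(a,\ell)$.

*Proof of (6).* For $f(x)=(x-1)^2$ and $x\ge\delta$,
$$\widetilde{\mathcal L}f=2(x-1)\mathsf m+\mathsf v\le-2\delta\beta f+C(1+f).$$
Let $\tilde\tau$ be the first time that $\widetilde X\le\delta$. Put $y(t)=\mathbb Ef(\widetilde X_{t\wedge\tilde\tau})$ and $\widetilde Q(t)=\mathbb E\int_0^{t\wedge\tilde\tau}f(\widetilde X_s)ds$. Dynkin's formula and Gronwall's lemma give
$$1+y(t)+2\delta\beta\,\widetilde Q(t)\le(1+f(x_0))e^{Ct}.$$
Since $Q(t)\le\widetilde Q(t)\le\int_0^ty(s)\,ds$, this proves (6).

*Proof of (7).* Take $\psi(x)=((2\delta-x)^+)^2$. It is nonincreasing and $\psi'$ is $2$-Lipschitz, so
$$\mathcal L\psi\le\widetilde{\mathcal L}\psi\le\psi'\mathsf m+\mathsf v .$$
For $x\le3\delta$ we have $\psi'(x)\,\beta x(1-x)\le0$, so $\mathcal L\psi(x)\le C$. For $x>3\delta$ we have $\mathcal L\psi(x)=0$ once $1/a\le\delta$. As $3\delta\le3/4$, it follows that $\mathcal L\psi(x)\le C|x-1|$ everywhere. Since $\psi(x_0)=0$,
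$$\delta^2\,\mathbb P(\tau_-\le t\wedge\tau_+)\le\mathbb E\psi(X_{t\wedge\tau})\le CD(t).$$

*Proof of (8).* We have $w(a,\ell)\ge1/4$ for $\ell\ge a$. So in state $x$, litters larger than $Ma$ occur at rate
$$x\,\mathbb P(\xi>Ma)/G(a)\le4x\,\Lambda_a\big([\tfrac M{M+1},1]\big). \tag{9}$$
Integrate this up to $t\wedge\tau$. ∎

## 4. Proof of Theorem 2(i)

By tightness and conditioning, it suffices to prove convergence uniformly over $x_0\in[3\delta,1/\delta]$, for each small $\delta$.

Fix $M$. By Lemma 4(ii), $\beta\to\infty$, so (6) gives $D(T)\to0$. By Lemma 4(i), $\lambda_{k,j}(\Lambda_a)\to\lambda_{k,j}(B_\alpha)$. Lemmas 2 and 3 therefore couple $(\mathcal N_I)$ with independent Poisson processes of rates $\lambda_{k,|I|}(B_\alpha)$, so that they agree on $[0,T\wedge\tau]$ with probability tending to one.

On $\{\tau>T\}$ the sample is defined. By (7) and (8), the upper limit of the total variation distance is at most
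$$\limsup_{K}\,\mathbb P(\tau\le T)\le4T\,B_\alpha\big([\tfrac M{M+1},1]\big).$$
Let $M\to\infty$. ∎

## 5. The case $\alpha<1$

### 5.1 Construction of $Z$

We use the time change of [L]. Let $S$ be a driftless subordinator with Lévy measure $\pi$. For $z>0$ define
$$Y_s=z+S_s-\beta_*\int_0^sY_v\,dv,\qquad A_s=\int_0^s\frac{dv}{Y_v},\qquad Z_{A_s}=Y_s .$$
The variable $Y_s$ is $ze^{-\beta_*s}$ plus a positive stable variable whose scale is bounded in $s$. So $Y$ is positive and $(Y_s)_{s\ge0}$ is tight in $[0,\infty)$.

For every $\gamma>0$,
$$\int_0^\infty Y_s^{-\gamma}ds=\infty\quad\text{a.s.} \tag{10}$$
Indeed, if the integral is finite then $Y$ spends finite time below each level $L$. By Fatou's lemma applied to time averages, this has probability at most $\sup_s\mathbb P(Y_s>L)$, which tends to $0$ as $L\to\infty$.

So $Z$ is defined for all times. The time $A^{-1}(T)$ is predictable and $S$ is quasi-left-continuous, so $Z$ is a.s. continuous at each fixed $T$. Finally $\sum_{t\le T}u_t<\infty$, so only finitely many jumps in $[0,T]$ affect $k$ lineages. Hence $\Pi_T^{Z,k}$ is well defined.

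As in Section 2, we realise $\Pi^{Z,k}_T$ by giving each jump a mark $J\subset\mathbb N$, which contains each integer independently with probability $u_t$.

### 5.2 Convergence

By conditioning and Skorokhod's representation, we may assume that $X_0=x_0\to z>0$ deterministically.

Let $Y^K$ start at $x_0$. In state $y$, it jumps by $\ell/a$ at rate $p_\ell/G(a)$, and by $-1/a$ at rate $a(rd+\beta y)\mathbf 1_{y>0}$. By (2), until $Y^K$ hits $0$ we may realise $X$ through
$$X_{A^K_s}=Y^K_s,\qquad A_s^K=\int_0^s\frac{dv}{Y^K_v}.$$

**Coupling the births.** For $\xi\in\mathrm{DA}(\alpha)$ we have $\mathbb P(\xi>x)\sim\frac{2-\alpha}{\alpha}V(x)/x^2$ [Fe, XVII.5]. So (5) gives
$$\mathbb P(\xi>ay)/G(a)\to\pi((y,\infty)),\qquad y>0 .$$
Put $y^K(v)=\inf\{y\ge0:\mathbb P(\xi>ay)/G(a)\le v\}$, and define $y(v)$ by $\pi((y(v),\infty))=v$. Then $y^K(v)\to y(v)$ for every $v>0$.

Take a Poisson process $\{(s_i,v_i)\}$ on $(0,\infty)^2$ with Lebesgue intensity. At time $s_i$, let $Y^K$ jump up by $y_i^K=y^K(v_i)$, where the value $0$ means no birth, and let $S$ jump by $y_i=y(v_i)$. Both processes then have the correct jump rates.

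Given $v_0$, put $\varepsilon=2y(v_0)$. For large $K$ we have $y^K\le\varepsilon$ on $[v_0,\infty)$, and so, by Lemma 4(iii),
$$\int_{v_0}^\infty y^K(v)\,dv\le\frac{\mathbb E[\xi\wedge\varepsilon a]}{aG(a)}\le\frac{2\mu(\varepsilon a)}{aG(a)}\longrightarrow\frac{2\varepsilon^{1-\alpha}}{1-\alpha}. \tag{11}$$
The limit tends to $0$ as $v_0\to\infty$. Fix $s_0$. Only finitely many points have $s_i\le s_0$ and $v_i\le v_0$. Therefore
$$\sum_{s_i\le s_0}|y_i^K-y_i|\to0\quad\text{in probability.}$$

**Convergence of the population size.** With $S^K_s=\sum_{s_i\le s}y^K_i$, we have
$$Y^K_s=x_0+S^K_s-\int_0^s\big(rd\,\mathbf 1_{Y^K_v>0}+\beta Y^K_v\big)dv+M^K_s .$$
Conditionally on the Poisson process, $M^K$ is a martingale with
$$\langle M^K\rangle_{s_0}\le s_0\big(rd+\beta(x_0+S^K_{s_0})\big)/a ,$$
which tends to $0$ in probability. Also $rd\to0$ and $\beta\to\beta_*$.

By Doob's inequality and Gronwall's lemma, $Y^K\to Y$ uniformly on $[0,s_0]$ in probability. Since $Y\ge ze^{-\beta_*s_0}$ there, $A^K\to A$ in the same sense. By (10), $\mathbb P(A_{s_0}>T)$ is as close to one as we wish for large $s_0$. In particular, the sample is defined with probability tending to one.

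**Coupling the marks.** For each fixed $i$,
$$q_{k,j}\big(aY^K_{s_i-},\,ay_i^K\big)\to (y_i/Y_{s_i})^j(1-y_i/Y_{s_i})^{k-j}$$
in probability. A birth $n\to n+\ell$ is a $k$-event with probability at most $k(\ell+1)/(n+\ell)\le 2k\ell/n$. So, given $Y^K$, the probability of any $k$-event with $s_i\le s_0$ and $v_i>v_0$ is at most
$$\frac{2k}{\inf_{[0,s_0]}Y^K}\sum_{s_i\le s_0,\ v_i>v_0}y^K_i .$$
By (11), this tends to $0$ in probability as $K\to\infty$ and then $v_0\to\infty$. The same holds in the limit model.

We can therefore couple the marks so that, with probability tending to one, the $k$-events with $s_i\le s_0$ have the same indices $i$ and the same sets $J\cap[k]$ in both models. Their times $A^K_{s_i}$ converge to the times $A_{s_i}$, which are a.s. distinct and different from $0$ and $T$. This proves that $\Pi^{K,k}_T\to\Pi^{Z,k}_T$ in law.

### 5.3 The limit is not a homogeneous Markov chain

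The substitution $y=zu/(1-u)$, as in [B+], shows that the points $(t,u_t)$ have compensator
$$Z_{t}^{1-\alpha}\,dt\;u^{-2}B_\alpha(du). \tag{12}$$
So $k$-events have intensity $\nu_kZ_{t-}^{1-\alpha}$, where
$$\nu_k=\int\mathbb P(\mathrm{Bin}(k,u)\ge2)\,u^{-2}B_\alpha(du)\uparrow\infty .$$

Let $\zeta_k$ be the time of the first merger in $\Pi_T^{Z,k}$, with $\zeta_k=\infty$ if there is none. Fix $s,\varepsilon>0$ and put $T'=T-s/\nu_k$. Apply Lemma 3 conditionally on the past at time $T'$, stopping when $Z^{1-\alpha}$ has moved by more than $\varepsilon$. This gives
$$\Big|\mathbb P(\zeta_k>s/\nu_k)-\mathbb E e^{-sZ_{T'}^{1-\alpha}}\Big|\le\varepsilon s+\mathbb P\Big(\sup_{T'\le t\le T}|Z_t^{1-\alpha}-Z_{T'}^{1-\alpha}|\ge\varepsilon\Big).$$
Since $Z$ is a.s. continuous at $T$,
$$\lim_{k\to\infty}\mathbb P(\zeta_k>s/\nu_k)=\mathbb E\exp(-sZ_T^{1-\alpha}).$$

For a time-homogeneous chain, $\mathbb P(\zeta_k>2h)=\mathbb P(\zeta_k>h)^2$ whenever $2h\le T$. If this held for infinitely many $k$, then $\exp(-Z_T^{1-\alpha})$ would have variance zero.

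But $Z_T$ is not constant, even given $Z_0=z$. The process $1/Z$ has drift $\beta_*$ and jumps downwards in every time interval, so $1/Z_T<1/z+\beta_*T$ a.s. On the other hand, $1/Z_T$ is arbitrarily close to this bound with positive probability, because $\mathbb P(S_s<\varepsilon)>0$ for all $s,\varepsilon>0$. This completes the proof of Theorem 2(ii). ∎

### 5.4 Proof of Theorem 3

Run $Z$ on the clock $\vartheta=\int_0^tZ_s^{1-\alpha}ds$, which diverges by (10) with $\gamma=\alpha$. By (12), the points $(\vartheta_i,u_i)$ then have a deterministic compensator. They therefore form a Poisson process $\mathcal M$ of intensity $d\vartheta\,u^{-2}B_\alpha(du)$, independent of $Z_0$.

On this clock, $\widetilde W=Z^{-\alpha}$ has constant drift $\alpha\beta_*$ and is multiplied by $(1-u_i)^\alpha$ at $\vartheta_i$. With $\Phi(v,\vartheta)=\prod_{v<\vartheta_i\le\vartheta}(1-u_i)$, we obtain
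$$\widetilde W_\vartheta=\widetilde W_0\,\Phi(0,\vartheta)^\alpha+\alpha\beta_*\int_0^\vartheta\Phi(v,\vartheta)^\alpha dv,\qquad dt=\widetilde W_\vartheta^{(1-\alpha)/\alpha}d\vartheta . \tag{13}$$
These formulas construct $Z$ from $Z_0$ and $\mathcal M$.

Extend $\mathcal M$, with its marks, to all $\vartheta\in\mathbb R$. A stationary solution of the first equation in (13) is
$$\widetilde W_\vartheta=\alpha\beta_*\int_{-\infty}^\vartheta\Phi(v,\vartheta)^\alpha dv .$$
This is the exponential functional of a nonzero subordinator, so all its positive moments are finite [BY].

We now use the classical time-change theorem for flows [T]. It says that if a flow preserves $\mathbb P$, and time is changed by $dt=g\,d\vartheta$ with $g$ positive and integrable, then the new flow preserves $g\,d\mathbb P$. Apply it to the shift of $\mathcal M$, with $g=\widetilde W_0^{(1-\alpha)/\alpha}$. Under the probability proportional to $g\,d\mathbb P$, the marked process is stationary in $t\in\mathbb R$.

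The weight $g$ depends only on $\mathcal M$ restricted to $(-\infty,0]$. So by (13), for $t\ge0$ this stationary process is still a copy of $Z$ with its marks, started from $\widetilde W_0^{-1/\alpha}$. This proves invariance, and it allows us to sample at time $0$ instead of $T$.

Reading $\mathcal M$ backwards from $0$ is the Poisson construction of $\widehat\Pi$, whose frequency of singletons is $\Phi_s=\prod_{-s\le\vartheta_i<0}(1-u_i)$ [P]. Thus $\widetilde W_{-s}=W_s$ for $s=0$ and for all but countably many $s>0$. By (13), going back by $s$ on the $\vartheta$-clock means going back by $\Theta_s$ on the $t$-clock. ∎

## 6. Proof of Theorem 1

The limits in Theorem 2 are non-degenerate, because their $2$-events are locally finite and occur with positive probability. So (c) implies (b). Clearly (b) implies (a). It remains to show that (a) implies (c). Throughout this section $X_0=x_0\to1$.

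### 6.1 The first event

Let $\sigma_k$ be the time of the first $k$-event, and put $\kappa_k(a)=\sum_{j\ge2}\binom kj\lambda_{k,j}(\Lambda_a)$. By (4),
$$\kappa_2(a)=1,\qquad\kappa_3(a)=\int(3-2u)\,\Lambda_a(du)=1-\frac{aG'(a)}{G(a)}\in[1,3]. \tag{14}$$

**Lemma 6.** *For every $M\ge1$ there is $C_M$ such that, for $k\in\{2,3\}$ and $t\le1$,*
$$|\mathbb P(\sigma_k\le t)-\kappa_k(a)\,t|\le\frac{16\,t}M+C_Mt^{3/2}+o(1).$$
*The term $o(1)$ tends to zero as $K\to\infty$, uniformly in $t\le1$.*

*Proof.* Apply Lemma 5 with $\delta=1/4$. With constants depending on $M$,
$$Q(t)\le Ct^2+o(1),\qquad D(t)\le Ct^{3/2}+o(1),\qquad\mathbb P(\tau\le t)\le Ct+o(1).$$
By compensation and Lemma 2,
$$\mathbb P(\sigma_k\le t\wedge\tau)=\kappa_k(a)\,\mathbb E[t\wedge\tau\wedge\sigma_k]+O\big(D(t)+1/a\big).$$
In particular $\mathbb P(\tau\wedge\sigma_k\le t)\le Ct+o(1)$. So $\mathbb E[t\wedge\tau\wedge\sigma_k]=t+O(t^2)+o(1)$, and
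$$\mathbb P(\sigma_k\le t\wedge\tau)=\kappa_k(a)\,t+O(t^{3/2})+o(1).$$

It remains to bound $\mathbb P(\tau<\sigma_k\le t)$. The case $\tau=\tau_-$ contributes at most $CD(t)$, by (7).

In the other case, the large birth at $\tau=\tau_+$ is not a $2$-event. In state $x$, a litter $\ell>Ma$ fails to be a $2$-event with probability at most $2(ax-1)/(ax+\ell)\le2x/M$. By (9), such litters occur at rate at most $4x$. So this case contributes at most
$$\frac8M\,\mathbb E\int_0^{t\wedge\tau}X_s^2\,ds\le\frac{16}M\big(t+Q(t)\big).\qquad∎$$

### 6.2 Convergence forces regular variation

Assume (a), and put $\omega_K=t_K/r_K$. Use the construction of Lemma 1, on the event that the sample is defined. The terminal partition $\Pi_T^{K,3}(T)$ joins $1$ and $2$ exactly when $\sigma_2\le\omega_KT$. It differs from the partition into singletons exactly when $\sigma_3\le\omega_KT$. Evaluation at $T$ is continuous on the Skorokhod space over $[0,T]$. So the limits
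$$\chi_k(T)=\lim_K\mathbb P(\sigma_k\le\omega_KT),\qquad k=2,3,$$
exist for every $T>0$.

If $\omega_K\to0$ along a sequence, Lemma 6 gives $\chi_2\equiv0$, which is excluded. Lemma 6 also provides $t_0>0$ with $\liminf_K\mathbb P(\sigma_2\le t_0)\ge t_0/2$. If $\omega_K\to\infty$ along a sequence, then $\chi_2(T)\ge t_0/2$ for all $T>0$, which is also excluded. So $\omega_K$ eventually stays in a compact subset of $(0,\infty)$.

Let $(\omega,\kappa)$ be any limit point of $(\omega_K,\kappa_3(a_K))$. In Lemma 6 take $t=\omega_KT$. Let $K\to\infty$ along the corresponding sequence, divide by $T$, let $T\downarrow0$, and finally let $M\to\infty$. This gives
$$\lim_{T\downarrow0}\frac{\chi_2(T)}T=\omega,\qquad\lim_{T\downarrow0}\frac{\chi_3(T)}T=\kappa\,\omega .$$
The limit point is therefore unique. Thus $t_K/r_K\to\omega$ and $\kappa_3(a_K)\to\kappa$.

Since $a_K$ takes all large real values, (14) yields
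$$-xG'(x)/G(x)\to\alpha:=\kappa-1\in[0,2]\qquad(x\to\infty).$$
Integrating, $G$ is regularly varying with index $-\alpha$. If $\alpha>0$, Lemma 4(i) gives (c).

### 6.3 The index zero is impossible

Suppose $\alpha=0$. By (4) and Lemma 4(iii),
$$\Lambda_a\to\delta_1,\qquad rd\to0,\qquad\beta\to1,\qquad\mathbb EU_x\sim\mathbb EU_x^2\sim G(x), \tag{15}$$
and $G$ is slowly varying. Take $T=3/(2\omega)$. The sampling time $T_K=\omega_KT$ then lies in $[1,2]$ for large $K$. We show that, with probability bounded below, the population is far above $a$ at that time, and that two lineages then merge almost at once.

**Step 1.** *For every $L\ge1$, we have $\liminf_K\mathbb P(X_{T_K}>L)\ge\eta:=1-e^{-1/4}$.*

Let $\tau_0$ be the first time that $X<1/4$. Births decrease $1/X$. Uniformly in $x\ge1/4$, deaths increase $1/X$ by steps of size $O(1/a)$, at mean rate
$$\frac{a(rd+\beta x)}{ax-1}=1+o(1).$$
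The compensated sum of these steps up to time $2\wedge\tau_0$ has variance $O(1/a)$. Hence, with probability tending to one, $1/X\le7/2$ up to that time. So $\mathbb P(\tau_0\le2)\to0$.

Fix $L'\ge2$, and let $\tau'$ be the first time that $X>L'$. Since $w(a,\ell)\le1$, before $\tau_0$ litters larger than $L'a$ occur at rate at least
$$\tfrac14\,\Lambda_a\big((\tfrac{L'}{L'+1},1]\big)\to\tfrac14 .$$
Thus $\liminf_K\mathbb P(\tau'\le1,\ \tau_0>2)\ge\eta$.

Now fix $\varepsilon\in(0,1)$ and put $f(x)=x^{-1-\varepsilon}$, with $f(\infty)=0$. Using $(1-u)^{1+\varepsilon}-1\le-u$, we have, uniformly in $x\ge1/4$,
$$\mathcal Lf(x)\le x^{-\varepsilon}\Big[(1+\varepsilon)(1+o(1))-\frac{\mathbb EU_{ax}}{G(a)}\Big].$$
By (15) and slow variation, $\mathbb EU_{ax}/G(a)\to1$ uniformly for $x$ in compact subsets of $(0,\infty)$. For large $x$ the right side is at most $3x^{-\varepsilon}\le\varepsilon$. Therefore $\sup_{x\ge1/4}\mathcal Lf(x)\le5\varepsilon$ for large $K$.

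Apply Dynkin's formula between $\tau'$ and $T_K\wedge\tau_0$. Localisation is harmless, since $f$ is bounded on the states visited and vanishes at infinity. As $f\ge L^{-2}$ on $(0,L]$, we get
$$\mathbb P(\tau'\le1,\ \tau_0>2,\ X_{T_K}\le L)\le L^2\,(1/L'+10\varepsilon).$$
Let $K\to\infty$, and then $L'\to\infty$ and $\varepsilon\to0$. This proves Step 1.

**Step 2.** *Let $H_t$ be the time elapsed since the last $2$-event, with $H_t=t$ if there has been none. For large $K$ and all $t\le2$,*
$$\mathbb E\big[H_t^2\sqrt{X_t};\,X_t<\infty\big]\le26 .$$

The pair $(H,X)$ is Markov. Its generator sends $h^2\sqrt x$ to $2h\sqrt x+h^2\mathcal K(x)$, where $\mathcal K(0)=0$ and, for $x>0$,
$$\mathcal K(x)=ax(rd+\beta x)\Big(\sqrt{x-\tfrac1a}-\sqrt x\Big)+\frac{x^{3/2}}{G(a)}\,\mathbb E\Big[\frac{1-q_{2,2}(ax,\xi)}{\sqrt{1-U_{ax}}}-1\Big].$$
The first term is at most $-\beta x^{3/2}/2$. Since $q_{2,2}(ax,\xi)\ge U_{ax}^2$, the expectation is at most $\mathbb E[U_{ax}\sqrt{1-U_{ax}}]$.

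For $x\le1$, the second term is therefore at most $\sqrt x\,\mu(ax)/(aG(a))\le rd+\beta\le2$. For $x\ge1$, the Cauchy–Schwarz inequality, (15) and $U_{ax}\le U_a$ give
$$\mathbb E\big[U_{ax}\sqrt{1-U_{ax}}\big]\le\mathbb EU_{ax}\,\sqrt{1-\mathbb EU_{ax}^2/\mathbb EU_{ax}}=o(G(a)),$$
uniformly in $x$. So for large $K$ we have $\mathcal K(x)\le2-x^{3/2}/4$ for all $x$.

With $v=\sqrt{hx}$ and $h\le2$, it follows that
$$2h\sqrt x+h^2\mathcal K(x)\le2h^2+\sqrt h\,(2v-v^3/4)\le8+3\sqrt2<13 .$$
Since $H_0=0$, Step 2 follows by stopping when $X$ exceeds a given level and letting that level tend to infinity.

**Conclusion.** Fix $h\in(0,1)$. By Step 2,
$$\mathbb P(H_{T_K}>h,\ L<X_{T_K}<\infty)\le\frac{26}{h^2\sqrt L}.$$
By (a), $\mathbb P(X_{T_K}=\infty)\to0$. Combining these facts with Step 1 and letting $L\to\infty$ gives
$$\liminf_K\mathbb P(H_{T_K}\le h)\ge\eta .$$

When $H_{T_K}\le h$, lineages $1$ and $2$ have merged in $\Pi_T^{K,3}$ by time $h/\omega_K$. For paths in a finite state space, the first jump time is continuous in the Skorokhod topology. So for every $h>0$, the limit in (a) jumps in $(0,2h/\omega]$ with probability at least $\eta$. This contradicts right-continuity at $0$.

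Hence $\alpha>0$, and Theorem 1 is proved. ∎
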